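\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Spin}{\op{Spin}}
\newcommand{\inv}{\op{inv}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lva}{\langle\!\langle}
\newcommand{\rva}{\rangle\!\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newenvironment{proof}{\noindent{\it Proof}:}{\hfill$\square$\vskip 4mm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exa}[prop]{Example}
\newtheorem{que}[prop]{Question}
\newtheorem{cor}[prop]{Corollary}

\begin{document}

\title{Non-split spinor groups and the rationality of classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
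\maketitle

\begin{abstract}
We solve the rationality problem for the classifying space of the spinor group of a generic quadratic form.
This space is stably rational if the form has dimension at most $5$, and is not even $2$-retract rational in any
dimension starting from $6$. The obstruction is constructed over a valued field and takes values in a homology
group attached to a triquadratic extension of the residue field. In dimensions up to $6$ we decide the question
for every form.
\end{abstract}

\section{Introduction}

Let $G$ be a linear algebraic group over a field $F$, and $V$ a generically free representation of it.
The stable birational type of $V/G$ depends only on $G$, and Noether's problem, in its stable form, asks whether this
{\it classifying space} $BG$ is stably rational; see \cite{CS} for a survey. Simply connected groups for which the answer is
negative were found by A.~Merkurjev \cite{Me02}. He computed the unramified cohomology of $BG$ in degree $3$ for all classical
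simply connected groups, and obtained examples of types $A_n$ and $D_n$. The exceptional groups were treated by
S.~Garibaldi \cite{Ga}.

For $G=\Spin(q)$ the problem has a concrete meaning. Torsors under this group give exactly the quadratic forms having the same
dimension, discriminant and Clifford invariant as $q$, and rationality would provide a description of all such forms by
independent parameters. For split $q$ the answer is positive in dimensions up to $14$ (see \cite{Me19,RS}), and Merkurjev
conjectured that it is negative in high dimensions. The method of \cite{Me02} gives no obstruction for $\dim(q)\geq 7$,
whether $q$ is split or not: the only non-zero normalized invariant of degree $3$ is then the Arason invariant, and it is ramified.
To our knowledge, it was not known whether $B\Spin(q)$ can fail to be stably rational for any form of such a dimension.
This includes all simply connected groups of type $B_n$, $n\geq 3$.

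Here we treat non-split forms. The main result, Theorem \ref{generic}, says that for the generic form $q$ of dimension $n$
the space $B\Spin(q)$ is stably rational if $n\leq 5$, and is not $2$-retract rational if $n\geq 6$. For the generic
even-dimensional form of trivial discriminant the two ranges are $n\leq 6$ and $n\geq 8$. So there are negative answers in
every type $B_r$, $r\geq 3$, and in every type $D_r$, $r\geq 4$, both inner and outer. In Theorem \ref{six} we go beyond generic
forms: for $\dim(q)\leq 6$, rationality fails exactly when $\dim(q)=6$ and the even Clifford algebra of $q$ is a division algebra.
All our examples rely on a Clifford algebra of large index, and the method says nothing about the split groups.

The proof of Theorem \ref{generic} occupies Section \ref{valued}. Following the idea of V.~Platonov's examples for
$SK_1$ \cite{Pl}, we extend scalars to a valued field over which the Clifford algebra has a triquadratic residue field.
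Each form with the invariants of $q$ then acquires a class in a certain group $h(k)$ depending on the residue field $k$
(Proposition \ref{well-def}). This group is one of the homology groups of multiquadratic extensions studied by
J.-P.~Tignol and his coauthors \cite{Ti,ELTW,STW}. The central point, Theorem \ref{constant}, is that the class is constant on
rational curves. As in the work on specialization of $R$-equivalence \cite{Gi}, we follow a path of valuations joining two points
of the curve. At finitely many places of the path the class is not defined, and we cross these by means of a reciprocity law
(Proposition \ref{reciprocity}).

Section \ref{small} deals with small dimensions by a different argument, which uses Merkurjev's computation of
$R$-equivalence on adjoint groups \cite{Me96}.

\section{Forms with prescribed invariants}

\subsection{Conventions and a necessary condition}

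All fields, including residue fields, have characteristic different from $2$, and all forms are non-degenerate.
We write $H^i(F)$ for $H^i(F,\zz/2)$, and use the same letter for an element of $F^*$ and its class in the (additive) group
$H^1(F)$. For $q=\la c_1,\ldots,c_n\ra$ put $w_1(q)=\sum_ic_i$ and $w_2(q)=\sum_{i<j}c_i\cdot c_j$.

Let $G$ be a smooth affine group over $F$. Choose a representation $V$ with a dense open subset $U$ which is the total space
of a $G$-torsor $U\to X$. Following \cite{Me20}, $X$ is {\it $2$-retract rational} if there are morphisms $X'\to Y\to X$,
with $X'$ integral and $Y$ open in an affine space, whose composition is dominant and generically finite of odd degree.
If this degree can be taken to be $1$, then $X$ is {\it retract rational}. We have the implications
$$
\text{stably rational}\ \Rightarrow\ \text{retract rational}\ \Rightarrow\ \text{$2$-retract rational}.
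$$
One says that $BG$ has one of these properties if $X$ has it. This does not depend on the choices.

\begin{defi}
Let $q$ be a form over $F$, and $K/F$ an extension. A {\rm companion} of $q$ over $K$ is a form with the same dimension,
$w_1$ and $w_2$ as $q_K$. Two companions are {\rm linked} if they are the fibres at $s=0$ and $s=1$ of a form over the
semi-local ring of $K[s]$ at these two points, whose generic fibre is a companion of $q$ over $K(s)$.
\end{defi}

Equivalently, a companion has the dimension, discriminant and Clifford invariant of $q_K$. The companions constitute the image of
$H^1(K,\Spin(q))\to H^1(K,\op{SO}(q))$, see \cite[III.3.2]{Se}.

\begin{prop}
\label{linked}
Suppose that $B\Spin(q)$ is $2$-retract rational, and let $K/F$ be an extension with $K$ infinite. Then any two companions of $q$
over $K$ become linked over some finite extension of $K$ of odd degree.
\end{prop}

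\begin{proof}
Take $X'\to Y\to X$ as above. The map $X'\to X$ is finite and flat of odd degree over a dense open subset $X^\circ$.
The twist of $V_K$ by a $\Spin(q)$-torsor is a vector space, so its $K$-points are dense. Therefore every torsor over $K$
is the fibre of $U\to X$ at a $K$-point of $X^\circ$. Choose such points for our two companions. Over an extension $K'/K$ of odd degree
both lift to $X'$, and hence to $Y$. Join the lifts by a line, pull the torsor back to the intersection of this line with $Y$,
and take the associated quadratic form.
\end{proof}

\subsection{The homology of a triquadratic extension}

From now until Theorem \ref{generic} all fields contain $\sqrt{-1}$. Then $a\cdot a=0$ for $a\in H^1$, so the product defines
a map $\cup:\Lambda^2H^1\to H^2$.

Let $k$ be a field and $\fa\subset H^1(k)$ a subspace of dimension $3$. Let $Z$ be the kernel of the product
$\fa\otimes H^1(k)\to H^2(k)$, and $N\subset Z$ the span of the tensors $a\otimes c$ with $a\cdot c=0$. Set
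$$
h(k)=Z/N .
$$
The kernel of the map from $\fa\otimes H^1(k)$ onto $\fa\wedge H^1(k)\subset\Lambda^2H^1(k)$ is spanned by the tensors $a\otimes a$, which
lie in $N$. Thus every $\Theta\in\fa\wedge H^1(k)$ with $\cup\Theta=0$ has a class $[\Theta]\in h(k)$.

Fix a basis $a_1,a_2,a_3$ of $\fa$. For any extension $l/k$ put
$$
D(l)=\{\lambda\in H^1(l)\ |\ a_2\cdot\lambda\in a_3\cdot H^1(l)\},\qquad
J(l)=a_3\cdot H^1(l)+a_1\cdot D(l)\subset H^2(l).
$$
By the projection formula these subgroups are preserved by corestriction. Note also that
\begin{equation}
\label{degenerate}
a_1\cdot H^1(l)\subset J(l)\quad\text{if $a_1$ or $a_2$ belongs to $\{0,a_3\}$ in $H^1(l)$.}
\end{equation}

\begin{lem}
\label{mu}
The rule $\sum_ia_i\otimes b_i\mapsto a_1\cdot(b_1+b_2)$ defines an injective homomorphism $\mu:h(k)\to H^2(k)/J(k)$.
In particular, $h(k)\to h(k')$ is injective for any finite extension $k'/k$ of odd degree.
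\end{lem}

\begin{proof}
Let $a=\sum_i\varepsilon_ia_i$ and $a\cdot c=0$. The image of $a\otimes c$ is $(\varepsilon_1+\varepsilon_2)a_1\cdot c$.
If $(\varepsilon_1,\varepsilon_2)=(1,0)$ it lies in $a_3\cdot H^1(k)$, and if $(\varepsilon_1,\varepsilon_2)=(0,1)$ then $c\in D(k)$.
So $\mu$ is well defined.

Suppose that $a\in\fa$ and $a\cdot c\in a_3\cdot H^1(k)$. The common slot theorem \cite[III.4.13]{Lam} gives $e$ with
$a\cdot c=a\cdot e=a_3\cdot e$. Hence
\begin{equation}
\label{slot}
a\otimes c=a\otimes(c+e)+(a+a_3)\otimes e+a_3\otimes e\ \in\ N+a_3\otimes H^1(k).
\end{equation}
Now let $\xi=\sum_ia_i\otimes b_i\in Z$ be killed by $\mu$. There is $\lambda\in D(k)$ with
$a_1\cdot(b_1+b_2+\lambda)\in a_3\cdot H^1(k)$. Write
$$
\xi=a_1\otimes(b_1+b_2+\lambda)+a_2\otimes\lambda+(a_1+a_2)\otimes(b_2+\lambda)+a_3\otimes b_3 .
$$
The products of the first, second and fourth terms lie in $a_3\cdot H^1(k)$, and therefore so does that of the third.
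By (\ref{slot}), $\xi$ is congruent modulo $N$ to some $a_3\otimes c$. This tensor lies in $Z$, hence in $N$.
The last assertion follows by corestriction.
\end{proof}

It is known that $h(k)$ can be non-zero \cite{Ti,STW}. We need a generic example over an arbitrary base field, and include a proof.
It uses the theorem of N.~Karpenko that {\it every rational self-map of the Severi--Brauer variety of a central division algebra of
$2$-power degree is dominant of odd degree} (\cite[\S2]{Ka}, see also \cite[\S7]{Me03}).

\begin{prop}
\label{nonzero}
Let $F=k_0(a_1,a_2,a_3,b_1,b_2,b_3)$ be a rational function field, $S$ the Severi--Brauer variety of the division algebra
$A=\otimes_i(a_i,b_i)$, and $k=F(S)$. Then the $a_i$ are independent in $H^1(k)$, and $b=\sum_ia_i\otimes b_i$ has a non-zero
class in $h(k)$.
\end{prop}

\begin{proof}
The first claim holds because $F$ is algebraically closed in $k$. Put $F'=F(\sqrt{a_1},\sqrt{a_2},\sqrt{a_3})$ and
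$T=R_{F'/F}(\gm)/\gm$. For $0\neq a\in\fa$, the torus $T$ contains $T_a=R_{F(\sqrt a)/F}(\gm)/\gm$, and $\sqrt a$ is a rational point of
order $2$ of $T_a$. These points form a constant subgroup $\fa\subset T$. For any extension $L/F$ the induced map
$$
\fa\otimes H^1(L)=H^1(L,\fa)\to H^1(L,T)\subset\op{Br}(L)
$$
is the product. Likewise, the kernel of $H^1(L,\zz/2)\to H^1(L,T_a)$ consists of the $c$ with $a\cdot c=0$.

Consider the multiplication $\prod_aT_a\to T$, a map of $7$-dimensional tori. On cocharacters it is given by the $7\times7$ matrix $C$
whose entry at $(a,g)$, for $1\neq g\in\op{Gal}(F'/F)$, is $1$ if $g$ moves $\sqrt a$ and $0$ otherwise. The matrix $CC^t$ has
$4$ on the diagonal and $2$ elsewhere. So $\det(C)^2=2^{10}$, and our map is an isogeny of degree $32$. Its kernel contains the
group $B=\op{Ker}(\oplus_a\zz/2\to\fa)$ of order $16$. Thus $T'=(\prod_aT_a)/B$ contains $\fa$, and $T'\to T$ has degree $2$.

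The class $b\in H^1(F,\fa)$ gives torsors $P'$ and $P$ under $T'$ and $T$, with a double cover $P'\to P$. The algebra $A$ splits over $F(P)$,
so there is a rational map $P\dashrightarrow S$. Suppose that $b$ is trivial in $h(k)$. Then over $k$ it is a sum of classes
$a\otimes c$, each of which dies in the respective $H^1(k,T_a)$. So $P'_k\cong T'_k$, and $P'(k)$ is dense. We get a rational self-map
$S\dashrightarrow P'\to P\dashrightarrow S$. All these varieties are integral of dimension $7$, so this map is either not dominant or
of even degree. This contradicts Karpenko's theorem.
\end{proof}

\section{Companions over a valued field}
\label{valued}

\subsection{A reciprocity law}

Let $k$ and $\fa$ be as above, and $F=k(u)$. For a closed point $P$ of the projective line with uniformizer $\pi$ and completion
$F_P$ we have $H^1(F_P)=H^1(k(P))\oplus\zz/2\cdot\pi$. The residues satisfy $\sum_P\op{cor}_{k(P)/k}\partial_P=0$ on $H^3(F)$,
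see \cite[\S9]{GMS}. Recall that an even-dimensional form with $w_1=w_2=0$ lies in $I^3$ by Merkurjev's theorem. It then has an
Arason invariant $e_3$, and $\partial_Pe_3$ equals $w_2$ of the second residue form \cite{Ar}.

\begin{prop}
\label{reciprocity}
Let $\Theta\in\Lambda^2H^1(F)$ satisfy $\cup\Theta=0$, and suppose that its images $\Theta_0,\Theta_\infty$ in $\Lambda^2H^1(F_P)$,
for $P=0,\infty$, lie in $\fa\wedge H^1(k)$. Assume one of the following:
\begin{itemize}
\item[$(a)$] $\Theta\in(\fa+\zz/2\cdot u)\wedge H^1(F)$;
\item[$(b)$] $\Theta=x\wedge y+a_1\wedge u+a_2\wedge b_2+a_3\wedge b_3$ for some basis $a_1,a_2,a_3$ of $\fa$ and some
$x,y,b_2,b_3\in H^1(F)$.
\end{itemize}
Then $[\Theta_0]=[\Theta_\infty]$ in $h(k)$.
\end{prop}

\begin{proof}
By Lemma \ref{mu}, it is enough to find $\psi\in H^3(F)$ whose residue at $P=0,\infty$ represents $\mu[\Theta_P]$, and whose residue at
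any other point lies in $J(k(P))$. At a given point we write $b_i=\beta_i\pi+b_i'$ with $\beta_i\in\zz/2$ and $b_i'\in H^1(k(P))$,
taking $\pi=u^{\pm1}$ for $P=0,\infty$. Congruences are modulo $J(k(P))$.

$(a)$ Replacing $F$ by $k(\sqrt u)$ does not change $\Theta_0$ and $\Theta_\infty$. So we may assume that
$\Theta=\sum_ia_i\wedge b_i$. Put $\psi=a_1\cdot(b_1+b_2)\cdot u$. Taking the residue of $\cup\Theta$ we get
$\sum_i\beta_ia_i=0$ in $H^1(k(P))$. For $P=0,\infty$ this forces $\beta_i=0$, and $\partial_P\psi=a_1\cdot(b_1'+b_2')$ as required.
Elsewhere $\partial_P\psi=(\beta_1+\beta_2)a_1\cdot u(P)$, which is in $J(k(P))$ by (\ref{degenerate}).

$(b)$ The form $\varphi=\lva x,y\rva\perp\lva a_1,u\rva\perp\lva a_2,b_2\rva\perp\lva a_3,b_3\rva$ lies in $I^3(F)$. Put
$$
\psi=e_3(\varphi)+a_1\cdot u\cdot b_2 .
$$
Let $z=\partial_P(x\cdot y)$. If $z=0$, the second residue of $\lva x,y\rva$ is zero. If $z\neq0$, then
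$x\wedge y=z\wedge(\pi+y')$ over $F_P$ for some $y'\in H^1(k(P))$, and this residue is $y'\lva z\rva$. We will use the formula
$$
w_2\big(\perp_j\,y_j\lva z_j\rva\big)=\sum_jy_j\cdot z_j+\sum_{j<l}z_j\cdot z_l .
$$

First let $P\neq0,\infty$. Then $z=\beta_2a_2+\beta_3a_3$ and $\partial_P\psi=\partial_Pe_3(\varphi)+\beta_2a_1\cdot u(P)$.
Suppose that $\beta_2=0$ or $z=0$. Then all the binary summands of the second residue of $\varphi$ have discriminant in $\{0,a_3\}$, so
$\partial_Pe_3(\varphi)\equiv0$. The remaining term is zero in the first case, and is covered by (\ref{degenerate}) if $\beta_2=1$ and $z=0$.
Suppose now that $\beta_2=1$ and $z\neq0$. The formula gives $\partial_Pe_3(\varphi)\equiv z\cdot y'+a_2\cdot b_2'$, while
$\cup\Theta=0$ gives
$$
z\cdot y'+a_1\cdot u(P)+a_2\cdot b_2'+a_3\cdot b_3'=0 .
$$
Again $\partial_P\psi\equiv0$.

Now let $P=0$ or $\infty$. Then $z=a_1+\beta_2a_2+\beta_3a_3\neq0$ and
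$$
\Theta_P=z\wedge y'+a_2\wedge b_2'+a_3\wedge b_3',\qquad \mu[\Theta_P]\equiv a_1\cdot\big((1+\beta_2)y'+b_2'\big).
$$
The second residue of $\varphi$ is $y'\lva z\rva+\lva a_1\rva+\beta_2b_2'\lva a_2\rva+\beta_3b_3'\lva a_3\rva$. Since $z\cdot z=0$ and
$a_1\cdot a_2\in J(k)$, we obtain
$$
\partial_P\psi\equiv z\cdot y'+\beta_2a_2\cdot b_2'+a_1\cdot b_2' .
$$
For $\beta_2=0$ this is congruent to $a_1\cdot(y'+b_2')$. For $\beta_2=1$ it is congruent to $a_1\cdot b_2'$, because $\cup\Theta_P=0$.
In both cases we get $\mu[\Theta_P]$.
\end{proof}

\subsection{The invariant}

Let $v$ be a valuation, of any rank, on a field $K$, with residue field $k$, value group $\Gamma$ and henselization $K^h$.
Put $M_v=H^1(K^h)$. This is the quotient of $K^*$ by squares and principal units, and there is an exact sequence
$$
0\to H^1(k)\to M_v\to\Gamma/2\Gamma\to0 .
$$
If $\Sigma$ is a complement to $H^1(k)$ in $M_v$, then $H^2(K^h)=H^2(k)\oplus(H^1(k)\otimes\Sigma)\oplus\Lambda^2\Sigma$ by \cite{Wa}.
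Hence
\begin{equation}
\label{kernel}
\op{Ker}\big(\Lambda^2M_v\to H^2(K^h)\big)=\op{Ker}\big(\Lambda^2H^1(k)\to H^2(k)\big).
\end{equation}

Denote by $\ell(\Omega)$ the least number of decomposable terms needed to write a bivector $\Omega$. It is half of the rank of $\Omega$.

\begin{lem}
\label{length}
Let $\Omega=\sum_{j=1}^px_j\wedge y_j+\sum_{i=1}^re_i\wedge t_i+\Xi\in\Lambda^2M_v$, where the $x_j,y_j,t_i$ are independent modulo
$H^1(k)$, the $e_i\in H^1(k)$ are independent, and $\Xi\in\Lambda^2H^1(k)$. Then $\ell(\Omega)=p+r+\ell(\overline\Xi)$, where
$\overline\Xi$ is the image of $\Xi$ in $\Lambda^2\big(H^1(k)/\op{span}(e_1,\ldots,e_r)\big)$.
\end{lem}

\begin{proof}
Choose a complement $H'$ to the span of the $e_i$ in $H^1(k)$, and write $\Xi=\sum_ie_i\wedge b_i+\Xi'$ with $b_i\in H^1(k)$ and
$\Xi'\in\Lambda^2H'$. The vectors $x_j,y_j,e_i,t_i+b_i$ are independent modulo $H'$, so the ranks add up.
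\end{proof}

For a form $q$ of dimension $n$ over $K$ set $m=[n/2]$, except that $m=n/2-1$ if $n$ is even and $w_1(q)=0$.
To a diagonalization $c=\la c_1,\ldots,c_n\ra$ of a companion of $q$ we attach the bivector
$$
\Omega(c)=\sum_{i<j}c_i\wedge c_j\in\Lambda^2M_v .
$$
The $c_i$ span a space of dimension at most $2m+1$, and so $\ell(\Omega(c))\leq m$.

\begin{defi}
A diagonal form $q$ over $(K,v)$ is {\rm admissible} if its bivector can be written as
$$
\Omega_q=\sum_{j=1}^{m-3}x_j\wedge y_j+\sum_{i=1}^3a_i\wedge t_i ,
$$
with $x_j,y_j,t_i\in M_v$ independent modulo $H^1(k)$, and $a_1,a_2,a_3\in H^1(k)$ independent. We denote by $\fa$ the span of the $a_i$.
\end{defi}

\begin{prop}
\label{well-def}
Let $q$ be admissible, and $c$ a diagonalization of a companion $q'$ of $q$ over $K$. Then $\Theta=\Omega(c)+\Omega_q$ lies in
$\fa\wedge H^1(k)$ and $\cup\Theta=0$. The class $\inv_v(q')=[\Theta]\in h(k)$ does not depend on $c$.
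\end{prop}

\begin{proof}
As $w_2(q')=w_2(q)$, we have $\cup\Theta=0$, and $\Theta\in\Lambda^2H^1(k)$ by (\ref{kernel}). Lemma \ref{length} gives
$m\geq\ell(\Omega_q+\Theta)=m+\ell(\overline\Theta)$. So $\overline\Theta=0$, that is, $\Theta\in\fa\wedge H^1(k)$.

By Witt's chain equivalence theorem \cite[I.5.2]{Lam}, it remains to examine the replacement of $\la c_1,c_2\ra$ by an isometric form
$\la c_1',c_2'\ra$. This changes $\Theta$ by the decomposable bivector $(c_1+c_2)\wedge(c_1+c_1')$. By the first paragraph, this bivector lies in
$\fa\wedge H^1(k)$ and has zero product. If it is non-zero, its plane is contained in $H^1(k)$ and meets $\fa$ non-trivially.
So it equals $a\wedge e$ with $a\in\fa$ and $a\cdot e=0$, and its class is zero.
\end{proof}

The class $\inv_v$ is clearly compatible with extensions of valued fields under which $\fa$ and $\Gamma/2\Gamma$ inject.

\begin{thm}
\label{constant}
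Let $q$ be admissible over $(K,v)$. Then linked companions of $q$ have the same invariant in $h(k)$.
\end{thm}

\begin{proof}
A form over a semi-local ring in which $2$ is invertible can be diagonalized. So the link is given by
$c(s)=\la c_1(s),\ldots,c_n(s)\ra$, with polynomials $c_i\in K[s]$ not vanishing at $0$ and $1$.

{\it Step 1: a path of valuations.} For $r\in\Gamma\otimes\qq$ define valuations on $K(s)$ by
$$
v_r\Big(\sum_j\alpha_js^j\Big)=\min_j\big(v(\alpha_j)+jr\big),\qquad
v_r^{\pm}\Big(\sum_j\alpha_js^j\Big)=\min_j\big(v(\alpha_j)+jr,\ \pm j\big),
$$
where pairs are ordered lexicographically. The valuation $v_r^\pm$ has residue field $k$, and $M_{v_r^\pm}=M_v\oplus\zz/2\cdot s$.
The class of a polynomial in this group is that of its unique monomial of least value. In particular, $q$ is admissible for
$v_r^\pm$, and we have the classes
$$
\theta_r^\pm=\inv_{v_r^\pm}(c(s))\in h(k).
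$$
Call $r$ {\it critical} if two monomials of some $c_i$ have the same $v_r$-value. There are finitely many such $r$.
If $r<r'$ and no critical element lies strictly between them, then $v_r^+$ and $v_{r'}^-$ select the same monomials. Hence
$\theta_r^+=\theta_{r'}^-$. For large $r$ the constant terms are selected, and $\theta_r^+=\inv_v(c(0))$.

{\it Step 2: $\theta_r^+=\theta_r^-$ for every $r$.} Let $e$ be the order of $r$ modulo $\Gamma$, and take $\tau\in K^*$ with
$v(\tau)=er$. The value group of $v_r$ is $\Gamma_r=\Gamma+\zz r$. Its residue field is $k(u)$, where $u$ is the residue of $s^e/\tau$.
The valuations $v_r^+$ and $v_r^-$ are the composites of $v_r$ with the places $u=0$ and $u=\infty$. The map
$\Gamma/2\Gamma\to\Gamma_r/2\Gamma_r$ is injective if $e$ is odd, and has kernel of order $2$ generated by $er$ if $e$ is even.

By (\ref{kernel}), the bivector $\Theta=\Omega(c(s))+\Omega_q\in\Lambda^2M_{v_r}$ lies in $\Lambda^2H^1(k(u))$ and has zero product.
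By Proposition \ref{well-def} for $v_r^\pm$, its images $\Theta_0$ and $\Theta_\infty$ lie in $\fa\wedge H^1(k)$ and represent
$\theta_r^+$ and $\theta_r^-$. So it suffices to check that $\Theta$ satisfies $(a)$ or $(b)$ of Proposition \ref{reciprocity}.

If the $x_j,y_j,t_i$ stay independent modulo $H^1(k(u))$, then $q$ is admissible for $v_r$, and $(a)$ holds by Proposition \ref{well-def}.
Otherwise $e$ is even, and the span of these vectors contains a unique $\gamma$ whose value is $er$ modulo $2\Gamma$. Choose $\tau$ in the class
$\gamma$. Then $\gamma=u$ in $M_{v_r}$. Write $\gamma=\sigma+t$, with $\sigma$ in the span of the $x_j,y_j$ and $t$ in the span of the $t_i$.
If $\sigma\neq0$, a symplectic change of the basis $x_j,y_j$ lets us assume that $x_1=\sigma$.

Suppose that $t=0$. Then in $\Lambda^2M_{v_r}$ we have
$$
\Omega_q=\sum_{j=2}^{m-3}x_j\wedge y_j+u\wedge y_1+\sum_{i=1}^3a_i\wedge t_i .
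$$
Apply Lemma \ref{length} to $\Omega_q+\Theta$, with the four classes $u,a_1,a_2,a_3$ as the $e_i$. Since $\ell(\Omega_q+\Theta)\leq m$,
we get $\overline\Theta=0$. This is $(a)$.

Suppose that $t\neq0$. Changing the basis $t_i$, and the basis $a_i$ dually, we may assume that $t=t_1$. Then $t_1=u+\sigma$ in $M_{v_r}$.
If $\sigma\neq0$, absorb the term $a_1\wedge\sigma$ by replacing $y_1$ with $y_1+a_1$. In either case
$$
\Omega_q+\Theta=\sum_{j=1}^{m-3}x_j\wedge y_j+a_2\wedge t_2+a_3\wedge t_3+(a_1\wedge u+\Theta),
$$
with $x_j,y_j,t_2,t_3$ independent modulo $H^1(k(u))$. By Lemma \ref{length}, the bivector $a_1\wedge u+\Theta$ has length at most $1$
modulo $a_2,a_3$. This is $(b)$.

{\it Step 3.} By Steps 1 and 2, $\inv_v(c(0))$ is the invariant of $c(s)$ for the composite of the Gauss valuation $v_0$ with the place
$\bar s=0$ of its residue field $k(\bar s)$. The coordinate $s-1$ defines the same Gauss valuation. So $\inv_v(c(1))$ is the invariant
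for the composite of $v_0$ with the place $\bar s=1$. The form $q$ is admissible for $v_0$. Hence Proposition \ref{reciprocity}$(a)$, with
$u=\bar s/(\bar s-1)$, shows that the two classes are equal.
\end{proof}

\begin{cor}
\label{obstruction}
Let $q$ be a form over $F$. Suppose that it becomes admissible over a valued field $(K,v)$ containing $F$, and has a companion $q'$ over $K$
with $\inv_v(q')\neq0$. Then $B\Spin(q)$ is not $2$-retract rational. Here $F$ need not contain $\sqrt{-1}$.
\end{cor}

\begin{proof}
Let $K'/K$ be an extension of odd degree. Some factor of $K'\otimes_KK^h$ has odd degree over $K^h$. By Ostrowski's lemma, the
corresponding extension $v'$ of $v$ has odd ramification index and odd residue degree. So $q$ is admissible for $v'$, and
$\inv_{v'}(q')\neq0=\inv_{v'}(q)$ by Lemma \ref{mu}. By Theorem \ref{constant}, $q$ and $q'$ are not linked over $K'$.
It remains to apply Proposition \ref{linked}.
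\end{proof}

\subsection{Generic forms}

\begin{exa}
\label{main-example}
{\rm Let $n\geq6$, and let $a_1,a_2,a_3\in k^*$ be independent in $H^1(k)$. Equip $K=k(t_1,t_2,t_3,z_1,\ldots,z_{n-6})$ with the lexicographic
monomial valuation, whose residue field is $k$ and value group is $\zz^{n-3}$. For $b=(b_1,b_2,b_3)\in(k^*)^3$ put
$$
q_b=b_1t_1\la1,a_1\ra\perp b_2t_2\la1,a_2\ra\perp b_3t_3\la1,a_3\ra\perp\la z_1,\ldots,z_{n-6}\ra ,
$$
and let $q=q_{(1,1,1)}$. With $t_i'=t_i+\sum_{j>i}a_j+\sum_lz_l\in M_v$, the bivector of $q_b$ is
$$
\sum_{j<l}z_j\wedge z_l+\sum_ia_i\wedge t_i'+\sum_ia_i\wedge b_i .
$$
The first sum has length $[(n-6)/2]=m-3$. So $q$ is admissible. If $\sum_ia_i\cdot b_i=0$, then $q_b$ is a companion of $q$, and
$\inv_v(q_b)$ is the class of $\sum_ia_i\otimes b_i$. Thus $\inv_v$ takes all the values in $h(k)$.

If $n$ is odd, add the entry $a_1a_2a_3z_1\cdots z_{n-6}$ to each $q_b$. This gives forms of dimension $n+1$ with $w_1=0$.
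Neither the bivectors nor the number $m$ change, so the same conclusions hold.}
\end{exa}

We now drop the assumption about $\sqrt{-1}$. The {\it generic form} of dimension $n$ over a field $k_0$ is
$\la c_1,\ldots,c_n\ra$ over $k_0(c_1,\ldots,c_n)$. For even $n$, the {\it generic form of trivial discriminant} is
$\la c_1,\ldots,c_{n-1},(-1)^{n/2}c_1\cdots c_{n-1}\ra$ over $k_0(c_1,\ldots,c_{n-1})$.

\begin{thm}
\label{generic}
Let $k_0$ be any field of characteristic not $2$. Let $q$ be the generic form of dimension $n$ (respectively, the generic form of even dimension $n$
and trivial discriminant) over $k_0$. The following conditions are equivalent:
\begin{itemize}
\item[$(1)$] $B\Spin(q)$ is stably rational;
\item[$(2)$] $B\Spin(q)$ is $2$-retract rational;
\item[$(3)$] $n\leq5$ (respectively, $n\leq6$).
\end{itemize}
\end{thm}

\begin{proof}
$(1\Rightarrow2)$ is clear, and $(3\Rightarrow1)$ is contained in Proposition \ref{positive} below.

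$(2\Rightarrow3)$ Let $n\geq6$ (respectively, $n\geq8$). Take the field $k$ and the elements $a_i,b_i$ of Proposition \ref{nonzero} over the base
$k_0(\sqrt{-1})$. Apply Example \ref{main-example} in dimension $n$ (respectively, in dimension $n-1$, with the added entry). The elements
$t_i,a_it_i,z_l$ are algebraically independent over $k_0$. So the admissible form of that example is obtained from our generic form by
extension of scalars. Its companion $q_b$ has a non-zero invariant by Proposition \ref{nonzero}, and Corollary \ref{obstruction} shows
that $(2)$ fails.
\end{proof}

\section{Another approach in small dimensions}
\label{small}

In dimensions up to $6$ the exceptional isomorphisms allow one to treat every form. In this section $F$ is any field of characteristic
not $2$, and $C_0(q)$ is the even Clifford algebra of $q$.

We use a standard observation. Let $G$ be a subgroup of $H=\op{GL}_1(A)$, where $A$ is a separable $F$-algebra. Then $(V\times H)/G$ is a vector
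bundle over $H/G$. Generically it is also an $H$-torsor over $V/G$, trivial by Hilbert's Theorem 90. As $H$ is rational,
$BG$ is stably birational to $H/G$.

\begin{prop}
\label{positive}
If $\dim(q)\leq5$, or if $\dim(q)=6$ and $C_0(q)$ is not a division algebra, then $B\Spin(q)$ is stably rational.
\end{prop}

\begin{proof}
Take $G=\Spin(q)$ and $H=\op{GL}_1(C_0(q))$. We refer to \cite[\S\S15, 26, 29]{KMRT} for the descriptions of $G$ used below.
In dimensions $1$ and $2$ the quotient $H/G$ is $\gm$. In dimensions $3$ and $4$, the group $G$ is the kernel of the reduced norm, and $H/G$ is the
multiplicative group of the centre of $C_0(q)$. In dimension $5$ the group is symplectic, and $H/G$ is open in the space of symmetric elements.
In dimension $6$ with trivial discriminant, $G=\op{SL}_1(A)$ for a factor $A$ of $C_0(q)$, and we use $\op{GL}_1(A)/G=\gm$ instead.

It remains to consider dimension $6$ when the centre $E$ of $B=C_0(q)$ is a field. Then $G=\op{SU}(B,\tau)$ for a unitary involution $\tau$
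with split discriminant algebra, and
$$
H/G\cong\{(x,z)\in\op{Sym}(B,\tau)\times R_{E/F}(\gm)\ |\ \op{Nrd}(x)=N_{E/F}(z)\}.
$$
Since $B$ is not a division algebra, Albert's descent theorem \cite[(2.22)]{KMRT} gives $B=M_2(Q)\otimes_FE$ for a quaternion algebra $Q$ over $F$.
Let $\tau_0$ be the conjugate transposition combined with the non-trivial automorphism of $E$. Write $\tau=\op{Int}(g)\circ\tau_0$ with
$\tau_0(g)=g$. By \cite[\S10.E]{KMRT}, the discriminant algebra of $\tau_0$ is split, and that of $\tau$ is equivalent to $(E/F,\op{Nrd}(g))$.
So $\op{Nrd}(g)$ is a norm from $E$, and multiplication by $g$ lets us replace $\tau$ by $\tau_0$ in the equation above.

Now diagonalize the generic hermitian $2\times2$ matrix. We find that $H/G$ is birational to the product of an affine space and the hypersurface
$\rho(x_1)\rho(x_2)=N_{E/F}(z)$, where $\rho$ is the reduced norm on the $4$-dimensional space of symmetric elements of $Q\otimes_FE$.
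Over $F(x_1)$ this is the cone over a smooth quadric with the point $(x_2,z)=(x_1,\rho(x_1))$. Hence it is rational.
\end{proof}

For an even-dimensional form $q$ and an extension $L/F$, let $G(q_L)$ be the group of similarity factors of $q_L$. Let $\op{Hyp}(q_L)$
be the group generated by the norms from those finite extensions of $L$ over which $q$ is hyperbolic. We need the following result of Merkurjev.

\begin{thm} {\rm (Merkurjev, \cite{Me96})}
\label{Merkurjev}
There is a natural isomorphism
$$
\op{PSO}(q)(L)/R\ \cong\ \mathcal P(L):=G(q_L)/L^{*2}\op{Hyp}(q_L).
$$
Let $\dim(q)=6$. If the discriminant of $q_L$ is trivial, then $\mathcal P(L)=1$. If $C_0(q)$ is a division algebra, then $\mathcal P(K)\neq1$ for some
extension $K/F$.
\end{thm}

\begin{thm}
\label{six}
For a form $q$ of dimension $6$ the following conditions are equivalent:
\begin{itemize}
\item[$(1)$] $B\Spin(q)$ is stably rational;
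\item[$(2)$] $B\Spin(q)$ is $2$-retract rational;
\item[$(3)$] $C_0(q)$ is not a division algebra.
\end{itemize}
\end{thm}

\begin{proof}
Only $(2\Rightarrow3)$ remains. Suppose that $C_0(q)$ is a division algebra, and let $d$ be the discriminant of $q$.
Let $L/F$ be an extension in which $d$ is not a square, and $E=L(\sqrt d)$. We construct a natural surjection $\iota$ from the set of companions
of $q$ over $L$ onto $\mathcal P(L)$.

If $q'$ is a companion, then $q'_E$ and $q_E$ are Albert forms with the same Clifford invariant. By Jacobson's theorem \cite[\S16.A]{KMRT},
$q'_E\cong\lambda q_E$ for some $\lambda\in E^*$. Apply the Scharlau transfer for a non-zero functional $E\to L$ vanishing on $L$.
It kills $q'_E$ and takes $\la\lambda\ra$ to a multiple of $\la1,-N_{E/L}(\lambda)\ra$. Thus $N_{E/L}(\lambda)\in G(q_L)$, and we let
$\iota(q')$ be its class. The scalar $\lambda$ is unique up to $G(q_E)$, which equals $E^{*2}\op{Hyp}(q_E)$ by Theorem \ref{Merkurjev}.
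So $\iota$ is well defined, and $\iota(q)=1$.

Let $c\in G(q_L)$. Comparing the Clifford invariants of $cq$ and $q$, we see that $c=N_{E/L}(\lambda)$ for some $\lambda$.
The transfer of $\lambda q_E$ is hyperbolic, so $\lambda q_E\cong q''_E$ for a $6$-dimensional form $q''$ over $L$ \cite[VII.3]{Lam}.
The discriminant of $q''$ is $1$ or $d$. Multiplying one diagonal entry by $d$ if necessary, we make it $d$. The Clifford invariants of $q''$ and $q$
agree over $E$, and so differ by the class of a quaternion algebra $(d,\nu)$ with $\nu\in L^*$. Then $\nu q''$ is a companion of $q$, and
$\iota(\nu q'')$ is the class of $c$.

Linked companions have the same image under $\iota$. Indeed, $L$ is infinite, since $C_0(q)$ is a non-commutative division algebra over a subfield of it.
So any point $g(s)\in\op{PSO}(q)(L(s))$ is defined at some $s_0\in L$, and the curve $x\mapsto g(s_0+x(s-s_0))$ joins it to a constant point. Hence the
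value of $\iota$ on the generic fibre of a link comes from an element $\xi\in\mathcal P(L)$. Over $L((s))$ the generic fibre is isometric to the fibre at $0$,
and $\mathcal P(L)\to\mathcal P(L((s)))$ is injective by P.~Gille's specialization theorem \cite{Gi}. So the fibre at $0$ has image $\xi$. The same applies to the fibre at $1$.

Finally, take $K$ with $\mathcal P(K)\neq1$. Then $d$ is not a square in $K$, and there is a companion $q'$ over $K$ with $\iota(q')\neq1$.
The norm shows that $\mathcal P(K)\to\mathcal P(K')$ is injective for any extension $K'/K$ of odd degree. So $q$ and $q'$ are not linked over any such $K'$,
and $(2)$ fails by Proposition \ref{linked}.
\end{proof}

For odd-dimensional $q$ the adjoint group $\op{SO}(q)$ is rational, so $R$-equivalence on it cannot account for the examples of
Theorem \ref{generic}. Still, Theorem \ref{six} suggests that genericity may be unnecessary there.

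\begin{que}
Let $\dim(q)\geq7$, and suppose that the simple components of $C_0(q)$ are division algebras. Is it true that $B\Spin(q)$ is never $2$-retract rational?
\end{que}

\begin{thebibliography}{99}
\small

\bibitem{Ar} J.~K.~Arason, {\it Cohomologische Invarianten quadratischer Formen}, J. Algebra {\bf 36} (1975), 448--491.

\bibitem{CS} J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc, {\it The rationality problem for fields of invariants under linear algebraic groups
(with special regards to the Brauer group)}, in: Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007, 113--186.

\bibitem{ELTW} R.~Elman, T.~Y.~Lam, J.-P.~Tignol, A.~Wadsworth, {\it Witt rings and Brauer groups under multiquadratic extensions, I},
Amer. J. Math. {\bf 105} (1983), 1119--1170.

\bibitem{Ga} S.~Garibaldi, {\it Unramified cohomology of classifying varieties for exceptional simply connected groups},
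Trans. Amer. Math. Soc. {\bf 358} (2006), 359--371.

\bibitem{GMS} S.~Garibaldi, A.~Merkurjev, J.-P.~Serre, {\it Cohomological invariants in Galois cohomology}, Univ. Lecture Ser. {\bf 28}, AMS, 2003.

\bibitem{Gi} P.~Gille, {\it Sp\'ecialisation de la $R$-\'equivalence pour les groupes r\'eductifs}, Trans. Amer. Math. Soc. {\bf 356} (2004), 4465--4474.

\bibitem{Ka} N.~Karpenko, {\it On anisotropy of orthogonal involutions}, J. Ramanujan Math. Soc. {\bf 15} (2000), 1--22.

\bibitem{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost, J.-P.~Tignol, {\it The book of involutions}, AMS Colloq. Publ. {\bf 44}, 1998.

\bibitem{Lam} T.~Y.~Lam, {\it Introduction to quadratic forms over fields}, Grad. Stud. Math. {\bf 67}, AMS, 2005.

\bibitem{Me96} A.~Merkurjev, {\it $R$-equivalence and rationality problem for semisimple adjoint classical algebraic groups},
Publ. Math. IH\'ES {\bf 84} (1996), 189--213.

\bibitem{Me02} A.~Merkurjev, {\it Unramified cohomology of classifying varieties for classical simply connected groups},
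Ann. Sci. \'Ecole Norm. Sup. {\bf 35} (2002), 445--476.

\bibitem{Me03} A.~Merkurjev, {\it Steenrod operations and degree formulas}, J. Reine Angew. Math. {\bf 565} (2003), 13--26.

\bibitem{Me19} A.~Merkurjev, {\it Rationality problem for classifying spaces of spinor groups}, Proc. Steklov Inst. Math. {\bf 307} (2019).

\bibitem{Me20} A.~Merkurjev, {\it Versal torsors and retracts}, Transform. Groups {\bf 25} (2020).

\bibitem{Pl} V.~Platonov, {\it The Tannaka--Artin problem and reduced $K$-theory}, Math. USSR Izv. {\bf 10} (1976), 211--243.

\bibitem{RS} Z.~Reichstein, F.~Scavia, {\it The Noether problem for spinor groups of small rank}, J. Algebra {\bf 548} (2020), 134--152.

\bibitem{Se} J.-P.~Serre, {\it Galois cohomology}, Springer, 1997.

\bibitem{STW} D.~Shapiro, J.-P.~Tignol, A.~Wadsworth, {\it Witt rings and Brauer groups under multiquadratic extensions, II},
J. Algebra {\bf 78} (1982), 58--90.

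\bibitem{Ti} J.-P.~Tignol, {\it Corps \`a involution neutralis\'es par une extension ab\'elienne \'el\'ementaire}, in: Groupe de Brauer,
Lecture Notes in Math. {\bf 844}, Springer, 1981, 1--34.

\bibitem{Wa} A.~Wadsworth, {\it $p$-Henselian fields: $K$-theory, Galois cohomology, and graded Witt rings}, Pacific J. Math. {\bf 105} (1983), 473--496.

\end{thebibliography}

\end{document}
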